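# Cohomology of supersymmetry Lie algebras in all dimensions and with any number of supersymmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We complete the description of the cohomology of supersymmetry Lie algebras as representations, for every dimension $D$ and every amount of supersymmetry. For $D\ge3$, the cohomology involving translation ghosts vanishes if and only if there are at least $4D-6$ supercharges, and the character is then given by a closed formula. This leaves fifteen algebras, fourteen of which were treated earlier. We decompose the cohomology of the last one, type IIB, and present it by generators and relations. We also prove a conjecture of Eager, Saberi and Walcher, and settle the conjectures of Movshev, Schwarz and Xu on reductions from $D=11$, correcting two of them. The results are applied to super Poincaré algebras.

## 1 Introduction

This paper concerns the cohomology of the Lie superalgebra of supersymmetries, with no restriction on the dimension $D$ or on the number $N$ of supersymmetries. Movshev, Schwarz and Xu [MSX] described it as a representation for $N=1$, $4\le D\le 11$, and for reductions from $D=10,11$. Brandt [Br] found generating cocycles for $D\le11$ and all $N$. His results include, case by case, the vanishing statement of Theorem 1 for $D\le 11$. The underlying varieties were studied by Eager, Saberi and Walcher [ESW], and the relation between their dimension and the range of the cohomology is discussed in [HS]. To our knowledge, the uniform criterion below, the case $D\ge12$, the type IIB decomposition and relations, and the proofs of the conjectures are new. We use no computer calculations.

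We work over $\mathbb C$. Let $V$ be a Euclidean space of dimension $D\geq3$ and $S$ a spinorial representation of dimension $s$. Let $\Gamma:\mathrm{Sym}^2S\to V$ be the intertwiner defining the $N$-extended or $(N_1,N_2)$-extended supersymmetry algebra $\mathcal G=V\oplus\Pi S$ (see [De] and [MSX, §6]). Define symmetric maps $\gamma(v):S\to S^*$ by $\langle\gamma(v)t,t'\rangle=(v,\Gamma(t,t'))$. There are maps $\tilde\gamma(v):S^*\to S$, linear in $v$, with
$$\tilde\gamma(v)\gamma(v)=(v,v),\qquad\gamma(v)\tilde\gamma(v)=(v,v).\tag{1}$$
A reduction to a dimension $r\geq 3$ is again an algebra of this kind.

Let $R=\mathbb C[S]$ be the ring of polynomials in the even ghosts $t^\alpha$. The cochain complex is the Koszul complex
$$R\otimes\Lambda[c_1,\dots,c_D],\qquad d=f^m\frac{\partial}{\partial c_m},\qquad f^m=\tfrac12\Gamma^m(t,t).$$
As in [MSX], $H^{k,n}$ is the cohomology of degree $n$ in $c$ and degree $k-2n$ in $t$, and $P_n(\tau)=\sum_k\dim H^{k,n}\tau^k$. Homology is obtained by dualizing. We write $Y=\operatorname{Spec}H^{\bullet,0}\subset S$ for the zero scheme of the $f^m$. Representations are denoted by their Dynkin labels.

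Sections 2–4 state the results, and Section 5 lists the cases taken from the literature. The proofs are in Section 6. Section 7 treats super Poincaré algebras.

## 2 Arbitrary $D$ and $N$

**Theorem 1.** *The groups $H^{k,n}$ vanish for all $n>0$ if and only if*
$$s\ge4D-6.$$
*In this case the cohomology is the complete intersection $R/(f^1,\dots,f^D)$. For every automorphism $g$ of $\mathcal G$,*
$$\sum_k\operatorname{tr}(g|H^{k,0})\,\tau^k=\frac{\det(1-\tau^2g|V^*)}{\det(1-\tau g|S^*)},\qquad P_0(\tau)=\frac{(1+\tau)^D}{(1-\tau)^{s-D}}.\tag{2}$$
*The cohomology ring is reduced if $s\ge4D-4$, a normal domain if $s\ge4D-2$, and factorial if $s\ge4D+2$.*

For $D=3,\dots,12$ the smallest values of $s$ are $2,4,8,8,16,16,16,16,32,64$. For $D\ge12$ we have $s\ge\max(64,2^{D/2-1})\ge4D+2$, so all the conclusions hold for every $N$. Up to exchange of chiralities, the algebras with $s<4D-6$ are the following fifteen.

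| $D$ | $N$ |
|---|---|
| $3,\ 4$ | $1,\ 2$ |
| $5,\ 7,\ 8,\ 9,\ 11$ | $1$ |
| $6,\ 10$ | $(1,0),\ (1,1),\ (2,0)$ |

The cases $D=1,2$ are elementary. In a suitable basis the quadrics depend on disjoint sets of variables. The nonzero ones form a regular sequence, and a zero quadric contributes a free odd generator.

## 3 $D=10$, $N=(2,0)$

Here $S=\mathfrak s\oplus\mathfrak s$, where $\mathfrak s$ is a semi-spin representation with $\mathfrak s^*=[0,0,0,0,1]$. We write $t=(x,y)$ and $f^m=\Gamma^m(x,y)$, where $\Gamma$ now denotes the pairing on $\mathfrak s$. The R-symmetry $\mathrm{SO}(2)$ multiplies the coordinates of $x$ by $z$ and those of $y$ by $z^{-1}$. We denote its representations by their characters and put $\chi_l(z)=z^l+z^{l-2}+\dots+z^{-l}$.

**Theorem 2.** *The groups $H^{k,n}$ vanish for $n\ge2$. For $n=0,1$, as representations of $\mathrm{Spin}(10)\times\mathrm{SO}(2)$,*
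$$H^{k,n}=\bigoplus_{\substack{i,j,l\ge0\\2i+2j+l=k-4n}}[i,0,j,0,l]\otimes\chi_{i+n}(z^2)\,\chi_l(z).\tag{3}$$
*The Poincaré series are*
$$P_0=\frac{1+9\tau+35\tau^2+75\tau^3+92\tau^4+60\tau^5+18\tau^6+2\tau^7}{(1-\tau)^{23}},$$
$$P_1=\tau^4\,\frac{2+18\tau+60\tau^2+92\tau^3+75\tau^4+35\tau^5+9\tau^6+\tau^7}{(1-\tau)^{23}}.$$
*The ring $H^{\bullet,0}$ is a normal Cohen–Macaulay domain with rational singularities. The $H^{\bullet,0}$-module $H^{\bullet,1}$ has generators*
$$\theta_+=[c_m\Gamma^m(x,x)],\qquad\theta_-=[c_m\Gamma^m(y,y)]$$
*and defining relations*
$$\Gamma^m(y,y)\,\theta_+=\Gamma^m(x,x)\,\theta_-,\qquad m=1,\dots,10.\tag{4}$$

Since $H^{\bullet,2}=0$, this determines the cohomology as an algebra. The $\mathrm{Spin}(10)$-invariant part is spanned by $1,\theta_+,\theta_-$.

The classes $\theta_\pm$ are the known string cocycles [BH, Br]. The supergravity multiplet attached to $H^{\bullet,0}$, which encodes $P_0$, was computed in [ESW]. The orbits in $Y$ were classified by Hahner [Ha].

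## 4 Dimensional reduction from $D=11$

In the notation of Section 3, put
$$h=\Gamma^{10}(x,y),\qquad p=\Gamma^{10}(x,x),\qquad q=\Gamma^{10}(y,y).$$
The eleven-dimensional quadrics are proportional to $f^1,\dots,f^9,p+q,p-q$ (see Section 6.2). So the eleven-dimensional and type IIB algebras have the same reduction to nine dimensions. Put
$$A=R/(f^1,\dots,f^9).$$

**Theorem 3.** *The ideals $(h)$ and $(p,q)$ of $A$ are prime, and their intersection is zero. Each is the annihilator of the other. In particular, the scheme $Y$ for $D=9$, $N=2$ is the union of the schemes $Y$ for type IIB and for $D=11$.*

The last statement was conjectured for varieties in [ESW, §I], where it was also proposed that the two components are linked.

Now consider the reduction of the eleven-dimensional algebra to dimension $r$. Let $J_r$ be the ring of $\mathfrak{so}(r)\times\mathfrak{so}(11-r)$-invariants in its $H^{\bullet,0}$. For $r\le9$ this is the whole invariant cohomology, by Theorem 1.

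**Theorem 4.** *For $r\le7$ the ring $J_r$ is polynomial, with generators of the following degrees.*

| $r$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| degrees | 4 | 2, 4 | 4, 4 | 4, 4, 4 | 2, 4, 4, 4 | 2, 4, 4 | 4, 4 |

*In the remaining cases,*
$$J_8=\mathbb C[\Delta,\Delta',\Delta'']/(\Delta'^2-\Delta\Delta''),\qquad J_9=\mathbb C[h,pq]/(h\cdot pq),\qquad J_{10}=\mathbb C[p-q],$$
*where $\Delta,\Delta',\Delta''$ have degree $4$. For $r=10$ the invariant part of the higher cohomology is one-dimensional and lies in $H^{4,1}$.*

Formulas for the dimensions of the graded components of $J_1,\dots,J_9$ were conjectured in [MSX, §5] from computations in degrees below 19. Theorem 4 proves them for $r\le6$ and, in positive degrees, for $r=9$. For $r=7,8$ the multiplicities $k+1$ and $2k+1$ occur in $H^{4k,0}$, not in $H^{2k,0}$ as stated in the arXiv text. For $r=10$ the powers of $p-q$ must be added to the invariants listed there.

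## 5 Other dimensions

We quote the remaining fourteen cases for completeness. They are not used in our proofs.

Ten of them are described in [MSX], partly by computer: the non-extended algebras with $4\le D\le11$, and the $(1,1)$ algebras for $D=6,10$.

In the other four cases, the $f^m$ generate the invariants of a classical R-symmetry group acting on copies of its defining representation and its dual. Their Koszul homology is given by the modification rules of Sam, Snowden and Weyman [SSW]; see also Enright [En]. These rules give the following nonzero groups.

- **$D=3$, $N=1$.** $H^{0,0}=H^{4,1}=[0]$ and $H^{1,0}=H^{3,1}=[1]$.
- **$D=3$, $N=2$.** $H^{k,0}=[k]\otimes(z^k+z^{-k})$ for $k>0$, together with scalars in $H^{0,0}$ and $H^{2,0}$. For $k\geq4$, $H^{k,1}=[k-4]\otimes(z^{k-2}+z^{2-k})$.
- **$D=4$, $N=2$.** $H^{\bullet,0}$ contains all polynomials in the ghosts of a single chirality. In addition, each $\mathrm{GL}(2)$ highest weight $(a,-b)$ with $a,b\ge1$ contributes $[a,b]\otimes(a,-b)$ to $H^{a+b,0}$ and $[a-1,b-1]\otimes(a,-b)$ to $H^{a+b+2,1}$.
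- **$D=6$, $N=(2,0)$** (see also [ESW]). For $n=0,1$,
$$H^{k,n}=\bigoplus_{2i+l=k-4n}[i,0,l]\otimes(i+n+l,\,i+n).$$
Here $V=[1,0,0]$, and the second factor is the $\mathrm{Sp}(4)$-module with the indicated Young diagram.

## 6 Calculations

We use standard facts on Koszul complexes and canonical modules from [BrH]. In particular, the higher cohomology vanishes exactly when the $f^m$ form a regular sequence, that is, when $\dim Y=s-D$. Any subsequence of a homogeneous regular sequence is regular.

### 6.1 Proof of Theorem 1

**Lemma 1.** *Let $v\neq0$ be a null vector. Then $S_v=\ker\gamma(v)$ has dimension $s/2$. On $S_v$ we have $\Gamma(t,t')=b_v(t,t')\,v$, where $b_v$ is a nondegenerate symmetric form.*

*Proof.* Choose a null vector $w$ with $2(v,w)=1$. Polarizing (1) gives
$$t=\tilde\gamma(v)\gamma(w)t+\tilde\gamma(w)\gamma(v)t,$$
so $S=S_v\oplus S_w$. The vectors $v$ and $w$ are conjugate under $\mathrm{Spin}(V)$, so the two summands have equal dimension.

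For $t\in S_v$ and $u\perp v$,
$$\gamma(u)t=\gamma(u)\tilde\gamma(v)\gamma(w)t=-\gamma(v)\tilde\gamma(u)\gamma(w)t.$$
This functional vanishes on $S_v$ because $\gamma(v)$ is symmetric. Hence $\Gamma(S_v,S_v)\subset\mathbb Cv$. Finally, $b_v$ is the restriction of the form $2\gamma(w)$, whose kernel $S_w$ is complementary to $S_v$. ∎

Put $L_t=\{v\in V:\gamma(v)t=0\}$. The Jacobian of $f$ at $t$ has rank $D-\dim L_t$. By (1), $L_t$ is isotropic for $t\ne0$. Let $\Sigma\subset Y$ be the set where $L_t\neq0$. The scheme $Y\setminus\Sigma$ is empty or smooth of dimension $s-D$. By Lemma 1, $\Sigma$ is the image of
$$\widetilde\Sigma=\{([v],t):\ (v,v)=0,\ t\in S_v,\ b_v(t,t)=0\}\subset\mathbb P(V)\times S.$$
Therefore
$$\dim\Sigma\le(D-2)+(s/2-1)=(s-D)-\tfrac12(s-4D+6).\tag{5}$$

If $s\ge4D-6$, then $\dim Y\le s-D$ and the sequence is regular. Formula (2) is the Euler characteristic of the Koszul complex.

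Under the three further hypotheses of the theorem, (5) shows that the singular locus of $Y$ has codimension at least $1$, $2$ and $4$ respectively. Since $Y$ is a connected Cohen–Macaulay scheme, Serre's criteria give the first two conclusions. A local complete intersection that is regular in codimension $\le3$ is factorial [Gr, XI.3.14]. A normal graded ring has the same class group as its localization at the vertex, so the third conclusion follows.

Conversely, consider the fifteen algebras with $s<4D-6$. For $s=2$, three quadrics in two variables cannot be regular. Otherwise $s=4,8,16,32$, and it suffices to treat the reduction to dimension $3,4,6,10$ respectively. There $f=f_1+f_2$, where $f_1$ and $f_2$ belong to non-extended algebras and depend on disjoint variables.

In these four dimensions the classical Fierz identity gives $(f_1,f_1)=(f_2,f_2)=0$. Hence $c_m(f_1^m-f_2^m)$ is a cocycle. It is not a coboundary, because its coefficients do not lie in the span of the $f_1^m+f_2^m$. ∎

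### 6.2 The two components in nine dimensions

Identify $\mathfrak s$ with its dual by means of $\Gamma^{10}$. Then $h=x^Ty$, $p=x^Tx$ and $q=y^Ty$. For $m\le9$, $f^m$ is proportional to $x^T\gamma^my$, where the $\gamma^m$ are symmetric Dirac matrices.

In terms of Pauli matrices, $\gamma^m\otimes\sigma_3$, $1\otimes\sigma_2$ and $1\otimes\sigma_1$ are eleven-dimensional Dirac matrices, with charge conjugation $1\otimes\sigma_2$. The corresponding quadrics are proportional to $f^m$, $p+q$ and $p-q$, as claimed in Section 4.

Polarizing $(\Gamma(x,x),\Gamma(x,x))=0$ gives
$$(\Gamma(x,x),\Gamma(x,y))=(\Gamma(y,y),\Gamma(x,y))=0.$$
Thus $\theta_\pm$ are represented by cocycles, and
$$hp=hq=0\quad\text{in }A.\tag{6}$$

Since $32=4\cdot9-4$, Theorem 1 shows that $A$ is a reduced complete intersection of dimension $23$. By (6), on each component either $h$ vanishes or both $p$ and $q$ vanish. The quadrics $p$ and $h$ are nonzero in $A$. So there is a component with $p\neq0$, $h=0$, and another with $h\neq0$, $p=q=0$.

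We introduce two irreducible varieties of dimension $23$, each with a proper map to $S$.

- $\widetilde B$ is the variety $\widetilde\Sigma$ for type IIB. It fibers over the 8-dimensional quadric, with 15-dimensional fiber $\{(x,y)\in\mathfrak s_v\oplus\mathfrak s_v:\ b_v(x,y)=0\}$.
- $\widetilde M$ is a vector bundle over the 15-dimensional Grassmannian of isotropic planes $L\subset\mathbb C^{11}$. Its fiber is the 8-dimensional space of spinors annihilated by $L$. This is the desingularization studied in [BN, Mo].

Let $t$ be a general point of a component on which $h$ vanishes. The Jacobian of the ten IIB quadrics at $t$ has rank at least $9$, because $A$ is reduced. It has rank at most $9$, because these quadrics vanish on a variety of codimension $9$. So $\dim L_t=1$. The component is therefore the image $B$ of $\widetilde B$, and $\widetilde B\to B$ is birational.

On a component where $p=q=0$, the same argument for the eleven-dimensional quadrics gives $\dim L_t=2$. That component is the image $M$ of $\widetilde M$, and $\widetilde M\to M$ is birational.

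Thus $A$ has exactly two minimal primes $I_B$ and $I_M$, and each is the annihilator of the other. Write $O_B=A/I_B$ and $O_M=A/I_M$. The canonical module of $A$ is $\omega_A=A(18-32)$. From $\omega_{A/I}=\operatorname{Hom}_A(A/I,\omega_A)$ we obtain
$$I_M\cong\omega_B(14),\qquad I_B\cong\omega_M(14).\tag{7}$$

### 6.3 Functions and canonical modules

We use the method of Kempf [Ke], in the following form.

**Lemma 2.** *Let $\mathcal F$ be a completely reducible homogeneous bundle on a flag variety $G/P$. Let $W$ be a finite-dimensional $G$-module and $W\otimes\mathcal O\to\mathcal F$ an equivariant surjection. Then $W\to H^0(\mathcal F)$ is surjective and $H^{>0}(\mathcal F)=0$.*

*Proof.* The map on fibers factors through the coinvariants $W'$ of the unipotent radical of $P$. So $\mathcal F$ is a direct summand of the bundle with fiber $W'$. By the Borel–Weil–Bott theorem, that bundle has sections $W$ and no higher cohomology. ∎

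We label an irreducible bundle by the highest weight $\lambda$ of its fiber. Its sections form the representation $\lambda$ if $\lambda$ is dominant, and vanish otherwise.

For both $\widetilde M$ and $\widetilde B$, the unipotent radical acts trivially on the fiber. So Lemma 2 applies to the bundles of fiberwise polynomials of degree $k$, with $W=R_k$. It shows that the global functions are $O_M$ and $O_B$, and that the structure sheaves have no higher cohomology.

The variety $\widetilde M$ is smooth. The variety $\widetilde B$ is locally the product of a smooth variety and a quadric cone of rank $16$, so it is Gorenstein with rational singularities. Hence $M$ and $B$ are normal and Cohen–Macaulay, with rational singularities. By Grothendieck duality, $\omega_M$ and $\omega_B$ are the global sections of the canonical sheaves of $\widetilde M$ and $\widetilde B$.

**The variety $M$.** Linear functions on the fiber have weights $(\frac12,\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$ and form the spin representation of $\mathrm{Spin}(7)$. The invariant quadratic form has weight $(1,1,0,0,0)$ and spans $\mathcal O(1)$. Harmonic polynomials of degree $l$ form an irreducible $\mathrm{Spin}(7)$-module. This gives the known decomposition
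$$(O_M)_k=\bigoplus_{2i+l=k}[0,i,0,0,l].\tag{8}$$

The canonical bundle of the base is $\mathcal O(-8)$. The volume form on the fibers contributes $\mathcal O(4)$ in degree $8$. So $\omega_M$ is the sum of the modules $[0,i-4,0,0,l]$, $i\ge4$, placed in degree $8+2i+l$. It is torsion-free and has the same Hilbert series as $O_M(-16)$. An element of lowest degree therefore generates it:
$$\omega_M\cong O_M(-16).\tag{9}$$

**The variety $B$.** The subgroup $\mathrm{Spin}(8)$ of the stabilizer of $v$ acts on $\mathfrak s_v$ through the full group $\mathrm{SO}(b_v)$. Separation of variables for two vectors in $\mathbb C^8$ [To, KV] gives
$$\mathbb C[\mathfrak s_v\oplus\mathfrak s_v]=\mathbb C[b_v(x,x),b_v(x,y),b_v(y,y)]\otimes\bigoplus_{j,l\ge0}\mathcal H_{j,l}.$$
Here $\mathcal H_{j,l}$ is the tensor product of the irreducible $\mathrm{SO}(8)$- and $\mathrm{GL}(2)$-modules with diagram $(j+l,j)$.

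Its highest vector is $x_1^l(x_1y_2-x_2y_1)^j$, where the coordinates $x_1,x_2$ have weights $(\frac12,\frac12,\frac12,\frac12,\frac12)$ and $(\frac12,\frac12,\frac12,-\frac12,-\frac12)$. So $\mathcal H_{j,l}$ defines the bundle $[0,0,j,0,l]\otimes\chi_l(z)$ in degree $2j+l$. Each of the three invariants has weight $(1,0,0,0,0)$ and spans $\mathcal O(1)$.

The sheaf $\mathcal B$ of fiberwise polynomials on $\widetilde B$ is obtained by setting $b_v(x,y)=0$. Hence
$$\mathcal B_k=\bigoplus_{2i+2j+l=k}[i,0,j,0,l]\otimes\chi_i(z^2)\chi_l(z).\tag{10}$$
The same formula describes $(O_B)_k$.

The canonical bundle of the quadric is $\mathcal O(-8)$. The volume form on $\mathfrak s_v\oplus\mathfrak s_v$ contributes $\mathcal O(8)$ in degree $16$. Adjunction for the equation $b_v(x,y)=0$ contributes $\mathcal O(-1)$ in degree $-2$. All three have zero $\mathrm{SO}(2)$ charge, so
$$(\omega_B)_k=H^0(\mathcal B_{k-14}\otimes\mathcal O(-1)).$$
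After this twist, the terms of (10) with $i=0$ have no sections. Renumbering the others gives
$$(\omega_B)_k=\bigoplus_{2i+2j+l=k-16}[i,0,j,0,l]\otimes\chi_{i+1}(z^2)\chi_l(z).\tag{11}$$

### 6.4 Proofs of Theorems 2 and 3

By (7) and (9), $I_B\cong O_M(-2)$ is generated by a single quadric. It contains $h\ne0$, so $I_B=(h)$.

The sequence $f^1,\dots,f^9$ is regular. Hence setting $c_1=\dots=c_9=0$ and passing to $A$ maps the IIB complex quasi-isomorphically onto the complex $Ac_{10}\to A$ with $dc_{10}=h$. Therefore
$$H^{\bullet,0}=O_B,\qquad H^{\bullet,1}=I_M\,c_{10},\qquad H^{\bullet,n}=0\quad(n\ge2).$$

To find the action of $\mathrm{Spin}(10)$ on $H^{\bullet,1}$, we use the natural description of the top nonzero Koszul homology [BrH, 1.6.16]:
$$H^{\bullet,1}\cong\operatorname{Ext}^9_R(O_B,R(-20))=\omega_B(12).$$
This isomorphism is equivariant, since $\mathrm{Spin}(10)\times\mathrm{SO}(2)$ acts trivially on $\det V$ and $\det S$. Formula (3) now follows from (10) and (11).

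For the presentation, regard $\Gamma(x,x)$ and $\Gamma(y,y)$ as sections $\hat p,\hat q$ of $\mathcal B\otimes\mathcal O(-1)$. On each fiber, $\mathcal B$ is free over the polynomial ring in these two functions. With $\mathcal H=\bigoplus\mathcal H_{j,l}$, we get an exact sequence
$$0\to\mathcal B\otimes\mathcal O(1)\xrightarrow{(\hat q,-\hat p)}\mathcal B^{\oplus2}\xrightarrow{(\hat p,\hat q)}\mathcal B\otimes\mathcal O(-1)\to\mathcal H\otimes\mathcal O(-1)\to0.$$
All its terms are completely reducible, so it remains exact on global sections. The last term has no sections, and hence $\hat p,\hat q$ generate $\omega_B$. By Lemma 2, $V\otimes R$ maps onto the sections of the first term. So the relations are generated by
$$\Gamma^m(y,y)\,\hat p=\Gamma^m(x,x)\,\hat q.\tag{12}$$

By (7), $I_M$ is then generated by two quadrics, so $I_M=(p,q)$. This completes the proof of Theorem 3.

Comparing $\mathrm{SO}(2)$ charges shows that $\hat p,\hat q$ correspond to multiples of $p,q$. The two factors are equal, by (12) with $m=10$, because $pq\ne0$ in the domain $O_B$. Since $\theta_+$ and $\theta_-$ map to $pc_{10}$ and $qc_{10}$, we obtain (4).

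Finally, write the Hilbert series of $O_M$ as $a(\tau)/(1-\tau)^{23}$. By (9), $a$ is palindromic of degree $7$. By (12), there are no linear relations between $p$ and $q$ in $A$, so $a\equiv(1+\tau)^9(1-2\tau^2)\pmod{\tau^4}$. Its coefficients are therefore $1,9,34,66,66,34,9,1$, in agreement with [MSX]. The numerators of $P_0$ and $P_1$ are $(1+\tau)^9-\tau^2a$ and $\tau^2((1+\tau)^9-a)$. ∎

### 6.5 Proof of Theorem 4

Let $Y_r$ be the scheme $Y$ of the reduction to dimension $r$. For $3\le r\le8$ it is reduced and irreducible, by Theorem 1. An invariant is then determined by its restriction to any subset that meets the general orbit. We call such a subset a slice.

**The cases $r\le4$.** We use four cases of G. Schwarz's classification of representations with polynomial rings of invariants [Sc]:

| Group | Representation | Generators of the invariants |
|---|---|---|
| $\mathrm{Spin}(10)$ | $16\oplus16^*$ | 1 quadric, 1 quartic |
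| $\mathrm{Spin}(9)$ | $2\cdot16$ | 3 quadrics, 1 quartic |
| $\mathrm{Spin}(8)$ | $2\cdot8_s\oplus2\cdot8_c$ | 6 quadrics, 1 quartic |
| $\mathrm{Spin}(7)$ | $4\cdot8$ | 10 quadrics, 1 quartic |

These are the actions of $\mathrm{Spin}(11-r)$ on $S$. The quadrics are $t\Gamma^mt$ and $t\Gamma^{mn}t$ with $m,n\le r$. The quartic $F$ can be chosen to span a representation of $\mathfrak{so}(r)$. This representation is trivial; for $r=2$ this follows from the symmetry $x\leftrightarrow y$.

Taking invariants is exact, so $J_r=\mathbb C[\Lambda^2\mathbb C^r]^{\mathfrak{so}(r)}\otimes\mathbb C[F]$. The first factor is $\mathbb C$ for $r=1$. For $r=2,3,4$ it is polynomial, with generators of degrees $(2)$, $(4)$ and $(4,4)$ in $t$.

**The cases $r=5,6$.** The group is $\mathrm{SL}(E)\times\mathrm{Sp}(U)$, where $\dim E=\dim U=4$. A spinor is a pair of maps $X:U\to E$ and $Z:E\to U$. Put
$$T=ZX,\qquad T_1=\operatorname{tr}T,\qquad T_2=\operatorname{tr}\Lambda^2T,\qquad\Delta=\det X.$$
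Identify $E$ with $U$ and take the slice $X=a\cdot1$, $a\ne0$. The diagonal $\mathrm{Sp}(U)$ acts on it by conjugating $T$. The center of $\mathrm{SL}(E)$ fixes $T$ and multiplies $a$ by fourth roots of unity, so $a$ enters invariants only through $a^4=\Delta$.

For $r=5$ the equations say that $T=\lambda+\xi$, with $\lambda$ scalar and $\xi\in\mathfrak{sp}(U)$. The conjugation invariants are generated by $\lambda$, $\operatorname{tr}\Lambda^2\xi$ and $\det\xi$. Equivalently, they are generated by $T_1$, $T_2$ and $\det T=\Delta\det Z$. Hence
$$J_5\subset\mathbb C[\Delta^{\pm1},T_1,T_2,\det Z].$$

For $r=6$, let $\Omega$ be the symplectic form on $U$. The quadrics are a combination of $\Lambda^2X(\Omega^{-1})$ and $Z^*\Omega$ in $\Lambda^2E\cong\Lambda^2E^*$. Both coefficients are nonzero by (1). After rescaling $Z$, the equations on the slice say that $Z=ag$ with $g\in\mathrm{Sp}(U)$. Class functions of $g$ are polynomials in $\operatorname{tr}g$ and $\operatorname{tr}\Lambda^2g$. Hence
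$$J_6\subset\mathbb C[\Delta^{\pm1},T_1,T_2].$$

In both cases the generators other than $\Delta$ are algebraically independent on $Y_r\cap\{\Delta=0\}$:

- For $r=5$, take $Z=b\cdot1$ and $X=T/b$, where $T$ has eigenvalues $0,\mu_1,\mu_2,\mu_1+\mu_2$.
- For $r=6$, take $X=\operatorname{diag}(1,1,0,0)$ and $Z=\operatorname{diag}(\mu_1,\mu_2,0,0)$, in a basis adapted to two complementary Lagrangian planes.

So a polynomial in the generators that vanishes on this locus is divisible by the variable $\Delta$. Cancelling $\Delta$ repeatedly removes all denominators. It also shows that the generators satisfy no relation.

**The case $r=7$.** The group is $\mathrm{Spin}(7)\times\mathrm{SL}(2)^2$. A spinor consists of two doublets $(x_1,x_2)$ and $(y_1,y_2)$ with values in $\mathbb C^8$. After rescaling, the equations are
$$x_1\times x_2+y_1\times y_2=0.$$
Here $(x\times y)^m=(x,\gamma^my)$, and the $\gamma^m$ are antisymmetric Dirac matrices with square $-1$.

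Expanding $x$ in the orthogonal basis $y,\gamma^1y,\dots,\gamma^7y$, for general $y$, gives the identity
$$(x\times y)^m\gamma^my=(y,y)x-(x,y)y.$$
So $v=x_1\times x_2$ has square $\Delta=\det(x_i,x_j)$, and $v^m\gamma^m$ preserves the plane spanned by $x_1,x_2$. The same holds for the second doublet.

If $\Delta\ne0$, rotate $v$ to the seventh axis. The eigenspaces $E,E^*$ of $\gamma^7$ are isotropic, and $\mathrm{Spin}(6)=\mathrm{SL}(E)$. Each of the two planes is nondegenerate, so it meets both eigenspaces. We obtain the slice
$$x_1,y_1\in E,\qquad x_2,y_2\in E^*,\qquad(x_1,x_2)=-(y_1,y_2).$$

By invariance under $\mathrm{SL}(E)$ and the diagonal tori, an invariant restricts to a polynomial in the independent functions $\alpha=(x_1,x_2)$ and $\beta=(x_1,y_2)(x_2,y_1)$. Now reverse the seventh axis by an element of $\mathrm{Spin}(7)$, and apply $(x_1,x_2)\mapsto(x_2,-x_1)$ to both doublets. This preserves the slice and sends $(\alpha,\beta)$ to $(-\alpha,\beta)$. So $J_7$ embeds in $\mathbb C[\alpha^2,\beta]$. The invariants $\Delta=-\alpha^2$ and $\det(x_i,y_j)=-\beta$ show that the embedding is onto.

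**The case $r=8$.** The group is $\mathrm{Spin}(8)\times\mathrm{SL}(2)$, and the two doublets take values in the two semi-spin representations. In terms of complex octonions, the equations are $x_1y_2=x_2y_1$. Fix an imaginary unit $e$. If the Gram matrix of $x_1,x_2$ is invertible, the point can be moved to the slice
$$x_1=a,\qquad x_2=ae,\qquad y_2=ey_1.$$

The stabilizer of $(1,e)$ in $\mathrm{Spin}(8)$ is $\mathrm{SL}(4)$, and it acts on $y_1$ as $4\oplus4^*$. So an invariant restricts to a polynomial in $a$ and $\nu=(y_1,y_1)$.

Apply $\operatorname{diag}(\mathrm i,-\mathrm i)\in\mathrm{SL}(2)$, followed by an element of $\mathrm{Spin}(8)$ that fixes $1$ and reverses $e$. This sends $(a,\nu)$ to $(\mathrm ia,-\nu)$. So $J_8$ embeds in $\mathbb C[a^4,a^2\nu,\nu^2]$. On the slice, the Gram matrices of the doublets are $a^2\cdot1$ and $\nu\cdot1$. Their determinants and mixed discriminant supply all three generators.

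**The cases $r=9,10$.** By the branching rule for orthogonal groups, a summand of (8) contains a $\mathrm{Spin}(9)$-invariant exactly when $l=0$, and then only one. For the $\mathrm{Spin}(10)$-modules in (10), the same is true exactly when $j=l=0$. Thus $O_M^{\mathrm{Spin}(9)}=\mathbb C[h]$ and $O_B^{\mathrm{Spin}(9)}=\mathbb C[p,q]$. Since $hA\cong O_M(-2)$ and $A/hA=O_B$,
$$A^{\mathrm{Spin}(9)}=\mathbb C[h,p,q]/(hp,hq).$$
Taking $\mathrm{SO}(2)$-invariants gives $J_9$.

For $r=10$ we have $H^{\bullet,0}=A/(p+q)$. Its $\mathrm{Spin}(9)$-invariants are spanned by the powers of $p-q$ and of $h$. The former are $\mathrm{Spin}(10)$-invariant. Positive powers of $h$ are not: they are nonzero in $O_M$, which by (8) has only constant $\mathrm{Spin}(10)$-invariants.

The only higher cohomology is $H^{\bullet,1}=\operatorname{Ann}_A(p+q)\,c_{10}\cong O_M(-4)$. Its generator is unique up to scale, hence invariant, so this isomorphism is equivariant. It gives exactly one invariant class. ∎

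## 7 Homology of super Poincaré Lie algebra

Let $\mathcal P=\mathcal L\ltimes\mathcal G$, where $\mathcal L$ is the Lie algebra of a connected reductive group of automorphisms of $\mathcal G$. As in [MSX], we apply the Hochschild–Serre theorem [HoS]:
$$H^\bullet(\mathcal P)=H^\bullet(\mathcal L)\otimes H^\bullet(\mathcal G)^{\mathcal L}.$$

For $s\ge4D-6$, Theorem 1 shows that the second factor involves no translation ghosts. Its Poincaré series is the integral of (2) over a maximal compact subgroup. So nontrivial invariant cocycles containing translation ghosts, of any degree in $t$, can occur for $D\geq3$ only for the fifteen algebras of Section 2.

For type IIB and $\mathcal L=\mathfrak{so}(10)$, Theorem 2 gives
$$H^\bullet(\mathcal P)=\Lambda[u_3,u_7,u_9,u_{11},u_{15}]\otimes\langle1,\theta_+,\theta_-\rangle,$$
where $u_i$ has degree $i$. For the reductions from $D=11$, the second factor is given by Theorem 4.

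We end with the first case above eleven dimensions. For $D=12$, $N=1$, write $t=(\psi,\eta)\in\mathfrak s_+\oplus\mathfrak s_-$, where $\mathfrak s_\pm$ are the even and odd parts of $\Lambda^\bullet\mathbb C^6$. By [Ig], the invariants on $\mathfrak s_\pm$ are generated by a quartic $F_\pm$, and each nonzero level set of $F_\pm$ is a single orbit. We may normalize $F_+(\psi_0)=1$, where $\psi_0=1+e_1\wedge\dots\wedge e_6$.

**Proposition.** *For $D=12$, $N=1$ and $\mathcal L=\mathfrak{so}(12)$,*
$$H^\bullet(\mathcal P)=\Lambda[u_3,u_7,u_{11},u_{11}',u_{15},u_{19}]\otimes\mathbb C[F_+,F_-].$$

*Proof.* By Theorem 1, $H^\bullet(\mathcal G)=\mathbb C[Y]$ is a domain. Since $V\cdot\psi_0=\Lambda^1\oplus\Lambda^5$, the fiber of $Y$ over $\psi_0$ is $\Lambda^3\mathbb C^6$.

The group $\mathrm{SL}(6)$ fixes $\psi_0$, and its invariants on this fiber are generated by one quartic [SK]. That quartic is the restriction of $F_-$. Indeed, a product of three reflections carries $\psi_0$ into $\Lambda^3\mathbb C^6$, so the restriction is nonzero.

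A nonzero bihomogeneous invariant therefore equals $cF_-^j$ on $Y\cap\{F_+=1\}$. This set is stable under $\psi\mapsto\mathrm i\psi$, so the degree of the invariant in $\psi$ is a multiple of four, say $4l$. By homogeneity, the invariant equals $cF_+^lF_-^j$ on a dense open set, and hence on $Y$. These monomials are nonzero and have distinct bidegrees. ∎
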